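# Covering a Square by Disks Is Hard

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Covering by disks is a classical subject. Kershner [8] found the thinnest covering of the plane by congruent disks in 1939, and optimal coverings of rectangles by a few congruent disks have been determined case by case [7]. For disks of different sizes, Fekete, Gupta, Keldenich, Scheffer and Shah [4] proved that every set of total area at least $195\pi/256$ can cover the unit square, and that this constant is best possible. Below that threshold, some sets succeed and others fail. They left open how hard it is to tell which.

For packing, hardness has been known since 2010, when Demaine, Fekete and Lang [3] proved it NP-hard to decide whether given disks fit into a square. They hide numbers in tiny changes of the radii, so that a lowest-order expansion turns geometric fit into arithmetic.

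In this paper, we carry their idea over to covering. We prove that deciding whether given disks can cover a given square is strongly NP-hard, and that the same holds for rectangles of any fixed rational aspect ratio. The side of the largest coverable square has no fully polynomial approximation scheme unless P = NP. When the aspect ratio is part of the input, the problem is NP-hard even if all radii lie within a factor of 6.

## 2 Disk Covering

An instance of *Disk Covering* consists of a rectangle with rational sides and a list of rational diameters. The question is whether closed disks with these diameters can be placed so that their union contains the rectangle. The disks may overlap and may extend beyond the rectangle. *Strong* NP-hardness means that hardness persists when all lengths are integers bounded by a polynomial in the number of disks.

In the optimization form, we ask for the side of the largest square that the disks can cover. The area bound of [4] approximates it within a factor of $\sqrt{195\pi/256}\approx1.547$.

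We use one simple fact repeatedly: finitely many closed disks that cover a set also cover its closure.

## 3 Covering and Complexity

Hardness proofs for geometric covering usually encode the instance in the object to be covered. Megiddo and Supowit [9] use a finite point set, to be covered by congruent disks. Abrahamsen and Stade [1] use a simple polygon, to be covered by unit squares. When the object is a square, everything must be encoded in the sizes of the disks. We know of no earlier hardness proof in this setting, even for arbitrary rectangles.

For packing, Demaine, Fekete and Lang [3] first force a frame of large *rocks*, which leaves many identical *pockets*. Each pocket receives a *plug* and three slightly perturbed *shims*. The distances from a point to the sides of an equilateral triangle have constant sum, so the position of the plug drops out to first order and a linear condition on the shims remains. Fekete, Keldenich and Scheffer [5] adapted this to circular containers. Alt et al. [2] proved hardness for a related problem of ordering disks along a line.

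We take from [3] the vocabulary, the perturbation, and the use of an invariant sum. The frame, however, does not carry over. The large disks of a packing form a packing by themselves, so they can be pinned down first. The large disks of a covering need not form a covering, and every small disk gives them room to move. We therefore let the plugs slide along a strip, and arrange that the total length they reach records whether a numerical problem is solvable.

Section 4 introduces this numerical problem. Section 5 treats long rectangles by measuring how much of the boundary each disk covers, a device familiar from work on congruent disks such as [7]. Squares need a different gadget, developed in Sections 6 and 7. In Section 8, two rocks reduce a square to a strip. Section 9 extends this to other aspect ratios, and Section 10 bounds the size of the numbers.

## 4 Rows of Labels

In *Numerical Matching with Target Sums*, we are given positive integers $x_j,y_j,z_j$ for $j=1,\dots,m$. The question is whether the $x_j$ and the $y_j$ can be reordered so that $x_j+y_j=z_j$ for all $j$. This problem is strongly NP-complete [6, SP17]. We may assume $\sum x_j+\sum y_j=\sum z_j$.

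Let $K=4\max_j\{x_j,y_j,z_j\}+3$ and $n=3m+1$. We form two multisets of $n$ integers each.

- The *plug labels* are all $2x_j$, all $2y_j+1$, and $m+1$ copies of $K$.
- The *shim labels* are all $2z_j+1$, all $K+2x_j$, all $K+2y_j+1$, and one $0$.

Summing over all shim labels $t$ and all plug labels $a$ gives

$$\sum t=2\sum a-2K. \tag{1}$$

An *arrangement* consists of an ordering $a_1,\dots,a_n$ of the plug labels and an ordering $t_1,\dots,t_n$ of the shim labels. It is *perfect* if

$$a_1=a_n=K,\qquad t_n=0,\qquad a_i+a_{i+1}=t_i\quad(i<n).$$

**Lemma 4.1.** *A perfect arrangement exists if and only if the matching instance is solvable.*

**Proof:** Given a solution, use the row $K,\,2x_1,\,2y_1+1,\,K,\,2x_2,\,2y_2+1,\,K,\dots,K$.

Conversely, take a perfect arrangement. Call the plug labels other than $K$ *small*. A consecutive pair has sum less than $K$ exactly when both its members are small. So there are $m$ such pairs, with sums $2z_j+1$.

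Suppose a small value $v$ occurs $\mu$ times. Its copies are not at the ends of the row, so they have $2\mu$ incidences with consecutive pairs. Exactly $\mu$ pairs have sum $K+v$, which leaves $\mu$ incidences with small pairs. Thus the small pairs together use every small value with its correct multiplicity. Each has an odd sum, so it contains one even and one odd label. These pairs solve the instance. $\Box$

From now on, let

$$N=\max\{n,K\},\qquad \varepsilon=N^{-3}.$$

We assume that $n$ exceeds a sufficiently large constant, since smaller instances can be solved directly. All asymptotic estimates are uniform over instances and placements.

## 5 Long Rectangles

For each plug label $a$, put $q=2+\varepsilon a$ and create a plug of radius $(q+1/q)/2\approx5/4$. When centered on the $x$-axis, it cuts the lines $y=\pm1$ in chords of half-length

$$w=(q-1/q)/2=\tfrac34+\tfrac58\varepsilon a+O(\varepsilon^2N^2).$$

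For each nonzero shim label $t$, create two shims of radius

$$\rho=\tfrac14-\tfrac5{16}\varepsilon\left(t+\tfrac12\right).$$

The rectangle is $[0,\ell]\times[-1,1]$, where $2\ell=\sum_{\text{plugs}}4w+\sum_{\text{shims}}2\rho$. All these numbers are rational and have polynomially many bits.

Call a placement *regular* if it has the following three properties.

- The plugs are centered on the $x$-axis, and the shims are centered on the long sides.
- The chords of the disks tile both long sides.
- Any two consecutive plugs are separated by one shim on each side. These two shims then have equal size.

**Lemma 5.1.** *Every covering is regular.*

**Proof:** A shim covers length at most $2\rho$ of the lines $y=\pm1$, with equality only if it is centered on one of them. A plug meeting at most one line covers at most its diameter, which is less than $4w$. For a plug meeting both lines, the covered length is an even, strictly concave function of the height of its center. It is therefore at most $4w$, with equality only at height $0$.

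By the choice of $\ell$, all these bounds are attained, and the chords tile the long sides.

Two shim chords cannot share an endpoint. That point would lie in no third disk, and the vertical line through it would be tangent to both shims, leaving nearby points uncovered. For the same reason, no shim chord ends at a corner. Each side thus holds at most $n-1$ shims, one between each two consecutive plugs. There are $2(n-1)$ shims, so all these places are taken. $\Box$

**Lemma 5.2.** *A regular placement is a covering if and only if $(w+\rho)(w'+\rho)\le1$ whenever consecutive plugs with half-chords $w,w'$ are separated by shims of radius $\rho$.*

**Proof:** Each plug covers the rectangle between its two chords, so only the gaps matter. Move the origin to the center of a shim and let $y$ measure depth into the strip. The gap becomes $[-\rho,\rho]\times[0,2]$.

Put $p=w+\rho$ and $p'=w'+\rho$. The power of $(x,y)$ with respect to the shim is $S=x^2+y^2-\rho^2$. Its powers with respect to the two plugs are

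$$S+2\bigl(p(\rho+x)-y\bigr)\qquad\text{and}\qquad S+2\bigl(p'(\rho-x)-y\bigr).$$

At the point $W$ given by $y=p(\rho+x)=p'(\rho-x)$, all three powers equal $y^2(1-1/(pp'))$.

If $pp'>1$, then $W$ lies in none of the three disks. It is close to $(0,1/4)$, so no other disk reaches it either.

If $pp'\le1$, then $W$ lies in all three. Together with its mirror image in the midline, it divides the gap into two triangles contained in the shims and two trapezoids contained in the plugs. $\Box$

For labels $a,a',t$ we have

$$(w+\rho)(w'+\rho)=1+\tfrac58\varepsilon\left(a+a'-t-\tfrac12\right)+O(\varepsilon/N).$$

Hence a covering exists exactly when some arrangement with $t_n=0$ satisfies $a_i+a_{i+1}\le t_i$ for all $i<n$. The left-hand sides sum to $2\sum a-a_1-a_n$, which is at least $\sum t$ by (1). Such an arrangement must therefore be perfect, and Lemma 4.1 gives our first result.

**Theorem 5.3.** *Disk Covering is NP-hard, even if the largest radius is less than six times the smallest.*

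## 6 Triangular Pockets

Inside a square we will obtain a strip with one slanted end. There will also be a distant corner where disks could be put to other use. We now choose sizes for which that alternative does not pay.

A disk of diameter $1/\cos\alpha$, centered in a strip of width $1$, crosses both boundary lines at angle $\alpha$ and cuts chords of length $\tan\alpha$. A short gap between two such chords is the base of a nearly triangular pocket with base angles $\alpha,\alpha'$. The next lemma limits the gaps that shims can close.

**Lemma 6.1.** *Let an acute triangle have base $g$ and base angles $\beta\ge59^\circ$ and $\beta'\ge45^\circ$. Suppose it is covered by $k$ disks of diameter at most $d$. If $k=1$, then $g\le d\sin(\beta+\beta')$. If $k\ge2$, then $g\le0.8\,kd$.*

**Proof:** The smallest disk containing an acute triangle is its circumdisk, which has diameter $g/\sin(\beta+\beta')$. This settles $k=1$.

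By the law of sines, all sides have length at least $g/\sqrt2$. For $k=2$, some disk contains two vertices, so $g\le\sqrt2\,d$. For $k=3$, some disk contains two of the four points given by the vertices and the circumcenter, so $g\le2d$.

Finally, the area is $g^2/(2\cot\beta+2\cot\beta')\ge g^2/3.21$, and it is at most $k\pi d^2/4$. Hence $g\le1.6\sqrt k\,d$, which suffices for $k\ge4$. $\Box$

Let $\delta=N^{-18}$ and $\gamma=\pi/4$. We create one plug for each plug label $a$ and one shim for each shim label $t$. Their *nominal diameters* $D(a)$ and $d(t)$ are defined by

$$\alpha(a)=\frac\pi3+\varepsilon a,\qquad D(a)=\frac1{\cos\alpha(a)},\qquad \theta(t)=\frac{2\pi}3+\varepsilon t,\qquad d(t)=-\frac{\delta}{2\cos\theta(t)}.$$

Write $c(a)=\tan\alpha(a)$, and let $C$ be the sum of $c(a)$ over all plugs. Then

$$D=2+O(N^{-2}),\qquad c=\sqrt3+O(N^{-2}),\qquad \delta\bigl(1-O(N^{-2})\bigr)\le d\le\delta.$$

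The *actual diameter* of each disk is a multiple of $\delta^2$ that exceeds the nominal one by at least $\delta^2$ and at most $3\delta^2$.

For an arrangement, put $\alpha_i=\alpha(a_i)$ and $\alpha_{n+1}=\gamma$. Its *gain* is

$$V=\sum_{i=1}^n d(t_i)\sin(\alpha_i+\alpha_{i+1}).$$

To lowest order, this is the total length of the gaps that the shims close. The last gap lies between the last plug and the slanted end of the strip.

**Lemma 6.2.** *There is an explicit number*

$$V^*=(n-1)\,\delta\sin\tfrac{2\pi}3+\delta\sin\left(\tfrac\pi3+\gamma\right)+O(\delta/N) \tag{2}$$

*such that perfect arrangements have gain $V^*$, and all others have gain at most $V^*-\delta\varepsilon^2/4$.*

**Proof:** Define

$$F(t,\varphi)=d(t)\sin\varphi+\tfrac\delta2\varphi,\qquad \Phi(t)=F(t,\theta(t)),$$

$$G(t,\alpha)=d(t)\sin(\alpha+\gamma)+\tfrac\delta2\alpha-\Phi(t).$$

The sum $\sum_{i<n}(\alpha_i+\alpha_{i+1})=2\sum_{i\le n}\alpha_i-\alpha_1-\alpha_n$ depends only on the ends of the row. Consequently,

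$$V=\Bigl(\sum_{i\le n}\Phi(t_i)-\delta\sum_{i\le n}\alpha_i\Bigr)+\tfrac\delta2\alpha_1+G(t_n,\alpha_n)-\sum_{i<n}\bigl(\Phi(t_i)-F(t_i,\alpha_i+\alpha_{i+1})\bigr). \tag{3}$$

The first bracket is the same for all arrangements. Let $V^*$ be this bracket plus $\frac\delta2\alpha(K)+G(0,\alpha(K))$. Perfect arrangements then have gain $V^*$. Substituting $\alpha=\pi/3+O(N^{-2})$ and $\theta=2\pi/3+O(N^{-2})$ gives (2).

Our choice of $d(t)$ makes $\partial_\varphi F$ vanish at $\varphi=\theta(t)$. Moreover, $\partial_\varphi^2F\le-\delta/2$ in the relevant range. The $i$th term of the last sum in (3) is therefore at least

$$\tfrac14\delta\varepsilon^2(a_i+a_{i+1}-t_i)^2.$$

Treating $t$ as a real variable, we also have

$$\partial_\alpha G=\delta\left(\tfrac12+\cos(\tfrac\pi3+\gamma)+o(1)\right),$$

$$\partial_tG=d'(t)\bigl(\sin(\alpha+\gamma)-\sin\theta(t)\bigr),\qquad d'(t)=-(\sqrt3+o(1))\,\delta\varepsilon.$$

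Since $\pi/4\le\gamma<\pi/3$, we get $\partial_\alpha G=\Omega(\delta)$ and $-\partial_tG=\Omega(\delta\varepsilon)$. Thus each of the events $a_1<K$, $a_n<K$ and $t_n>0$ costs $\Omega(\delta\varepsilon)$ in (3), which exceeds $\delta\varepsilon^2/4$. $\Box$

## 7 Zigzags

We now show that the gain determines how long a strip can be covered. The gaps alternate between the two sides of the strip, and the plugs shift slightly up and down so that no gap opens on the opposite side.

**Lemma 7.1.** *Let $h=1+2\delta^2$. For every arrangement with gain $V$, there is a number $M=C+V+O(\delta N^{-8})$ such that the plugs and shims, at their nominal sizes, can cover all points of $[0,M]\times[0,h]$ outside the half-plane $H=\{x+y\ge M\}$.*

**Proof:** Let $\eta=N^{-9}$. For $i=1,\dots,n$, put

$$g_i=d(t_i)\sin(\alpha_i+\alpha_{i+1}+2\eta),\qquad u_i=g_1+\dots+g_{i-1}\le N\delta.$$

Define $\ell_i>0$ by

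$$(\ell_i^2+h^2)(u_i^2+h^2)=h^2D(a_i)^2,$$

so that $\ell_i=c(a_i)+O(N^2\delta^2)$. Set $s_1=0$, $e_i=s_i+\ell_i$ and $s_{i+1}=e_i+g_i$. Then $M=s_{n+1}$ has the stated value.

Let $Y_0,\dots,Y_n$ alternate between $0$ and $h$, ending with $Y_n=0$. Consider the isosceles trapezoid with bases

$$[s_i,\;e_i-u_i]\times\{Y_{i-1}\}\qquad\text{and}\qquad[s_i-u_i,\;e_i]\times\{Y_i\}.$$

Its circumdiameter is the product of a diagonal and a leg, divided by the height. This equals $D(a_i)$, so we place plug $i$ as its circumdisk. The plug crosses both lines at angle $\alpha_i+O(N\delta)$.

Because $s_{i+1}-u_{i+1}=e_i-u_i$, consecutive trapezoids share a vertex. The rest of the rectangle consists of the $n$ triangles with vertices

$$E_i=(e_i,Y_i),\qquad S_i=(s_{i+1},Y_i),\qquad Q_i=(e_i-u_i,Y_{i-1}),$$

together with the triangle $Q_n,(M,0),(M,h)$, which lies in $H$. Regard $H$ as plug $n+1$. Then plug $i$ contains $E_i$ and $Q_i$, while plug $i+1$ contains $S_i$ and $Q_i$.

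Choose $W_i$ in the strip so that $E_iS_iW_i$ has base angles $\alpha_i+\eta$ and $\alpha_{i+1}+\eta$. This triangle has circumdiameter $d(t_i)$, and we cover it by shim $i$.

The ray from $E_i$ through $W_i$ enters plug $i$ at an angle of at least $\eta/2$ to the tangent. It stays inside for a length of at least $D(a_i)\sin(\eta/2)>\delta\ge|E_iW_i|$. So $W_i$ lies in plug $i$. Likewise it lies in plug $i+1$; for $H$ this is immediate from the base angle.

The triangles $E_iW_iQ_i$ and $S_iW_iQ_i$ are therefore covered by plugs, and all of $E_iS_iQ_i$ is covered. $\Box$

For the converse we must allow arbitrary placements, including disks spent in the distant corner. Write

$$Z(M)=\{(x,y):x\ge0,\ 0\le y\le1,\ x+y\le M\}.$$

**Lemma 7.2.** *Let $M\ge1$ and $\lambda\ge0$ satisfy*

$$M+\lambda\ge C+V^*-\delta\varepsilon^2/6. \tag{4}$$

*Suppose that the plugs and shims, at their actual sizes, are split into two groups, where the first covers $Z(M)$ and the second has total diameter at least $\sqrt2\,\lambda$. Then a perfect arrangement exists.*

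**Proof:** By (2) and (4), $M+\lambda\ge C$. The shims have total diameter at most $2N\delta$.

Suppose a plug of radius $r$ has its center at height $\frac12+v$ and meets both lines $y=0$ and $y=1$. Its *span* is the horizontal distance from the left end of one chord to the right end of the other. This is also the mean of the two chord lengths, namely

$$f(v)=\sqrt{r^2-(\tfrac12+v)^2}+\sqrt{r^2-(\tfrac12-v)^2}.$$

Since $f$ is even and $f''\le-2/r\le-1$,

$$f(v)\le c-v^2/2+O(\delta^2). \tag{5}$$

*Step 1: Each plug of the first group covers, on each base of $Z(M)$, a point that no other plug of that group covers.*

The two bases have total length $2M-1$. Each plug of the first group contributes at most $2c+O(\delta^2)$ to covering them. The quantity $2\lambda$ is at most $\sqrt2$ times the total diameter of the second group, and a plug contributes less than $2c$ to that bound.

If the claim failed for some plug, we could ignore its intersection with one base and count only its diameter. Adding up would give

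$$2C-1\le2M-1+2\lambda\le2C-(2\sqrt3-2)+o(1),$$

which is false.

*Step 2: The plugs form an almost tight row.*

Let the first group contain $k$ plugs. We have $k\ge1$, because $M\ge1$. By Step 1, each of these plugs meets both bases, and on neither line does one of their chords contain another. Numbering the plugs by the abscissas of their centers thus sorts both the left and the right chord ends on each line.

Let $Y_0,\dots,Y_k$ alternate between $0$ and $1$, ending with $Y_k=0$. For plug $i$, let $s_i$ be the left end of its chord on $y=Y_{i-1}$, and let $e_i$ be the right end of its chord on $y=Y_i$. Put $e_0=0$, $s_{k+1}=M$, and

$$g_i=s_{i+1}-e_i\qquad(0\le i\le k).$$

If $g_i>0$, the open segment from $e_i$ to $s_{i+1}$ on $y=Y_i$ lies in $Z(M)$ and misses all plugs of the first group. It is covered by shims, so $g_i\le2N\delta$.

Now $M$ is the sum of the spans $e_i-s_i$ and the gaps $g_i$. Let $\sigma$ be the total diameter of the shims in the second group. By (5) and $c-D/\sqrt2>0.3$,

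$$M+\lambda\le C-0.3(n-k)-\frac12\sum_{i=1}^k v_i^2+\sum_{i=0}^k g_i+\frac{\sigma}{\sqrt2}+O(N\delta^2). \tag{6}$$

Comparing this with $M+\lambda\ge C$ yields

$$k=n,\qquad |v_i|=O(N\sqrt\delta)=O(N^{-8}),\qquad |g_i|=O(N^2\delta).$$

Let $a_i$ be the label of plug $i$. This plug crosses both lines at angle $\alpha_i+O(N^{-8})$, its chords have length $\sqrt3+o(1)$, and consecutive centers are $\sqrt3+o(1)$ apart.

*Step 3: Each positive gap carries a triangle covered by shims.*

If $g_i>0$, let $\Delta_i$ be the triangle bounded by the gap and by the tangents to plugs $i$ and $i+1$ at its ends. For $i=0$ and $i=n$, replace the missing tangent by the line $x=0$ or $x+y=M$, respectively.

These triangles have diameter $O(N\delta)$ and are more than $1$ apart. They lie in $Z(M)$; for $i<n$, note that $x+y\le M-\sqrt3+1+o(1)$ on $\Delta_i$. The tangents separate the interior of $\Delta_i$ from the adjacent plugs, and all other plug centers are more than $2$ away. Hence $\Delta_i$ is covered by shims of the first group, and no shim meets two of the triangles.

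*Step 4: Each of $\Delta_1,\dots,\Delta_n$ receives exactly one shim.*

Divide each positive $g_i$ equally among the shims of the first group that meet $\Delta_i$. Give each shim of the second group its diameter divided by $\sqrt2$. By (4) and (6), these shares total at least

$$V^*-\delta\varepsilon^2/6-O(N\delta^2). \tag{7}$$

A shim in the second group receives at most $0.71\delta$. So does a shim meeting $\Delta_0$, because the hypotenuse of $\Delta_0$ is longer than $\sqrt2\,g_0$. By Lemma 6.1, a shim that shares one of $\Delta_1,\dots,\Delta_n$ with another shim receives at most $0.81\delta$. A shim with label $t$ that is alone in $\Delta_i$, for $i\ge1$, receives at most

$$d(t)\sin(\alpha_i+\alpha_{i+1})+O(\delta N^{-8}). \tag{8}$$

Up to $O(\delta N^{-2})$, this is $\delta\sin\frac{2\pi}3>0.866\,\delta$ for $i<n$, and $\delta\sin(\frac\pi3+\gamma)$ for $i=n$.

If any shim received at most $0.81\delta$, then by (2) the total would be at most $V^*-0.05\delta$, contradicting (7). So the $n$ shims occupy $\Delta_1,\dots,\Delta_n$, one in each. This defines an arrangement. By (7) and (8), its gain is at least

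$$V^*-\delta\varepsilon^2/6-O(\delta N^{-7})>V^*-\delta\varepsilon^2/4.$$

By Lemma 6.2, it is perfect. $\Box$

## 8 Squares

Two more disks suffice to create the strip. Let

$$\Lambda=N^{40},\qquad L_0=C+V^*-\delta\varepsilon^2/8=(\sqrt3+o(1))\,n.$$

The square is $[0,\Lambda]^2$. To the plugs and shims of Section 6 we add two rocks.

- Rock $A$ is slightly too small to span a diagonal. Its nominal diameter is $\sqrt{\Lambda^2+(\Lambda-L_0)^2}$, and its actual diameter $D_A$ is rounded as before.
- Rock $B$ is slightly too small to span a side. Its nominal diameter is $\Lambda-1-\delta^2$, and its actual diameter is $\Lambda-1$.

**Lemma 8.1.** *If a perfect arrangement exists, the disks cover the square at their nominal sizes.*

**Proof:** Apply Lemma 7.1 to the perfect arrangement. The resulting $M$ satisfies $L_0\le M=O(N)$.

Place $A$ so that it contains the circumdisk of $[M,\Lambda]\times[0,\Lambda]$, which is given by

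$$(x-M)(x-\Lambda)+y(y-\Lambda)\le0.$$

At $(M-h,h)$ the left-hand side is $h(2h-M)<0$. So $A$ also contains the triangle $H\cap([0,M]\times[0,h])$ that Lemma 7.1 leaves out.

Only $[0,M]\times[h,\Lambda]$ remains. Its diagonal is at most $\Lambda-h+M^2/\Lambda\le\Lambda-1-\delta^2$, so $B$ can cover it. $\Box$

**Lemma 8.2.** *If the disks cover the square at their actual sizes, a perfect arrangement exists.*

**Proof:** Put $L=2\Lambda-\sqrt2\,D_A$. The identity

$$2\bigl(\Lambda^2+(\Lambda-L_0)^2\bigr)=(2\Lambda-L_0)^2+L_0^2$$

gives $L=L_0-O(\delta^2)\ge C+V^*-\delta\varepsilon^2/6$.

On $A$, the function $x+y$ ranges over an interval $[b,\,b+2\Lambda-L]$. Let $b'$ be the point of $[0,L]$ nearest to $b$. Then $A$ misses the corner triangles of the square given by $x+y<b'$ and $x+y>2\Lambda-(L-b')$. The same argument applies to the other diagonal. We obtain four right isosceles corner triangles, possibly empty, that $A$ misses. The leg lengths of opposite triangles sum to $L$.

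Rock $B$ is too small to meet two opposite triangles. The plugs and shims have total area $O(n)$, so a triangle missed by $B$ has legs of length $O(\sqrt n)$. Therefore $B$ meets exactly one triangle of each opposite pair, and these two have legs of length $L-O(\sqrt n)$. Their corners are adjacent. By symmetry, let them be $(0,0)$ and $(0,\Lambda)$.

The horizontal legs of these two triangles have total length $(2\sqrt3+o(1))n$. The plugs and shims have total diameter only $(2+o(1))n$, so $B$ meets one of these legs. After a reflection, we may assume that $B$ meets the line $y=\Lambda$. Then $B$ lies in the half-plane $y\ge1$.

Let $M$ and $\lambda$ be the leg lengths at $(0,0)$ and $(\Lambda,\Lambda)$, so that $M+\lambda=L$. Both rocks miss the interior of $Z(M)$ and the triangle at $(\Lambda,\Lambda)$. Hence plugs and shims cover the closures of these two regions, and none of them meets both.

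Put those that meet the closed triangle into the second group, and all others into the first. The second group covers a hypotenuse of length $\sqrt2\,\lambda$, so Lemma 7.2 applies. $\Box$

Lemmas 4.1, 8.1 and 8.2 establish the reduction. With the size bounds of Section 10, we obtain the main result.

**Theorem 8.3.** *Deciding whether given disks can cover a given square is strongly NP-hard.*

Every actual diameter is at least $1+\delta^2/(2\Lambda)=1+N^{-76}/2$ times the nominal one. For a solvable instance, scaling the covering of Lemma 8.1 thus covers a square of side $(1+N^{-76}/2)\Lambda$. For an unsolvable instance, side $\Lambda$ is impossible. This gap has the following consequence.

**Corollary 8.4.** *Unless P = NP, the side of the largest coverable square cannot be approximated within a factor $1+\xi$ in time polynomial in the input size and $1/\xi$.*

## 9 Other Rectangles

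Fix a rational $\kappa>1$ and consider $[0,\kappa\Lambda]\times[0,\Lambda]$. Constants may now depend on $\kappa$. Set $\gamma=\arctan\kappa$, and replace $x+y$ by $x+y/\kappa$ in the definitions of $H$, $Z(M)$ and $\Delta_n$. Give $A$ the nominal diameter $\sqrt{\Lambda^2+(\kappa\Lambda-L_0)^2}$.

In Lemma 8.1, the circumdisk becomes $(x-M)(x-\kappa\Lambda)+y(y-\Lambda)\le0$. It contains $(M-h/\kappa,h)$, where the left-hand side is $h(h+h/\kappa^2-M/\kappa)<0$.

In Lemma 8.2, take $L=(\kappa+1/\kappa)\Lambda-D_A\sqrt{1+\kappa^{-2}}$. The identity

$$(1+\kappa^{-2})\bigl(\Lambda^2+(\kappa\Lambda-L_0)^2\bigr)=\bigl((\kappa+1/\kappa)\Lambda-L_0\bigr)^2+(L_0/\kappa)^2$$

again gives $L=L_0-O(\delta^2)$. The functions $x\pm y/\kappa$ cut off corner triangles whose horizontal legs sum to $L$ in opposite pairs. Each hypotenuse is at least $\sqrt2$ times the horizontal leg. The two triangles met by $B$ lie at the ends of a short side, since the long sides are too long. The rest of that proof is unchanged.

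In Lemma 7.2, the bases of $Z(M)$ have total length $2M-1/\kappa\ge2M-1$, and $\Delta_n$ still satisfies the hypotheses of Lemma 6.1. Only the value of the last pocket needs attention. Since $\kappa$ is rational, $\gamma\ne\pi/3$.

If $\gamma<\pi/3$, Lemmas 6.2, 7.1 and 7.2 hold with the same proofs.

If $\gamma>\pi/3$, we omit the shim with label $0$, fix $t_n=0$, and drop the last term of the gain. Identity (3) then holds with $\Phi$ summed over the remaining shims and with $G=\delta\alpha/2$. Lemma 6.2 follows with

$$V^*=(n-1)\,\delta\sin\tfrac{2\pi}3+O(\delta/N).$$

In Lemma 7.1, take $g_n=0$. In Step 4 of Lemma 7.2, a shim alone in $\Delta_n$ now receives $\Omega(\delta)$ less than $\delta\sin\frac{2\pi}3$, so (7) excludes this position too. The $n-1$ shims therefore occupy $\Delta_1,\dots,\Delta_{n-1}$, one in each, and the arrangement is perfect as before.

**Theorem 9.1.** *For every fixed rational $\kappa\ge1$, Disk Covering is strongly NP-hard for rectangles of aspect ratio $\kappa$.*

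## 10 Encoding the Input

Each nominal diameter $X$ is given by $O(n)$ arithmetic operations, square roots and trigonometric functions, evaluated away from their singularities. We can compute an approximation $\tilde X$ with $|\tilde X-X|\le\delta^2/2$ in polynomial time. The least multiple of $\delta^2$ that is at least $\tilde X+3\delta^2/2$ is then a valid actual diameter. For $B$, we use $\Lambda-1$ directly.

Multiplying all lengths by $\delta^{-2}=N^{36}$, and by the denominator of $\kappa$, gives integers of size $O(N^{76})$. There are at most $2n+2$ disks. Since the matching problem is strongly NP-complete, we may take $N$ to be polynomial in $n$. This completes the proofs of Theorems 8.3 and 9.1.

## 11 Conclusions

Covering a square by given disks is strongly NP-hard, already with two large disks and two families of nearly equal ones. Several questions remain.

- Is Disk Covering in NP? Tight coverings may require complicated algebraic coordinates.
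- Is covering a square still hard when the ratio of the radii is bounded? Theorem 5.3 gives this only for long rectangles.
- What is the complexity of covering a disk or a triangle? Our second rock relies on two parallel sides.
- Is there a polynomial-time approximation scheme for the largest coverable square? Corollary 8.4 excludes only a fully polynomial one.
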